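\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Local gap labelling and the charge density of a quasicrystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact relation between the charge density of the Fibonacci chain and the label $q$ of the gap that contains the Fermi level. The charge on each site is an integer plus $q$ times a weighted local frequency of $A$ bonds, and all the weights are strictly positive. As a result, the fractional part of the accumulated charge is a strictly monotone sawtooth in perpendicular space, with exactly $|q|$ teeth and a direction fixed by the sign of $q$. This holds in every gap, at every modulation strength and for every irrational slope. We also examine the earlier rule that the density itself oscillates $|q|$ times. It is asymptotically correct at weak modulation, but at fixed modulation and resolution it fails in all but finitely many gaps. The label read from the sawtooth is stable under weak disorder, without averaging, and under weak interactions.
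\end{abstract}

\maketitle

\section{Introduction}
Each spectral gap of the Fibonacci chain carries an integer label $q$ \cite{BBG}, which is related to a Chern number of a two-dimensional model \cite{KZ} and has been measured through edge modes \cite{Baboux}. Rai, Schl\"omer, Matsumura, Haas and Jagannathan \cite{Rai} proposed a bulk measurement on a single sample. They found that the charge density oscillates $|q|$ times when the sites are ordered by their perpendicular-space coordinate. Their evidence consists of numerical results for the larger gaps and of arguments in two limits, and the count does not give the sign of $q$.

The closest rigorous result is that of Liu, Ma and Sun \cite{LMS}. For a large class of gapped aperiodic chains, including interacting ones, they show that the charge between two sites with large matching neighborhoods is close to an integer. The accumulated charge modulo one is thus a continuous function of the local environment. Continuity alone gives no count, because the environments form a Cantor set. Kellendonk and Prodan \cite{KP} identified this difficulty for edge modes, and obtained a winding number by adding interpolated configurations to the model (see also \cite{KS}). Related work concerns the phase dependence of the boundary charge of periodic chains \cite{Plet}, the topological response of quasicrystals \cite{Else}, and their long-wavelength charge fluctuations \cite{JS}.

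In this paper, we prove that the accumulated charge is \emph{monotone} in perpendicular space and moves in steps smaller than one electron. This gives an exact, signed count from the site charges of one chain, with no interpolation and no restriction on the gap or the modulation. We also determine the range of validity of the rule of \cite{Rai}.

The proof rests on a property of phason flips. A flip exchanges two bonds at the center of an otherwise mirror-symmetric chain, and we show that it moves charge in the same direction through every bond. All results below are analytical.

\section{A brief introduction to Sturmian chains}
Fix an irrational $\alpha\in(0,1)$ and let $\chi(x)=\lfloor x+\alpha\rfloor-\lfloor x\rfloor$. The hopping model is
\begin{equation}
H(\theta)=-\sum_{i\in\Z}t_i\big(\ket{i}\bra{i+1}+h.c.\big),
\end{equation}
where $t_i=t_A$ if $\chi(\theta+i\alpha)=1$ and $t_i=t_B$ otherwise. The hoppings are positive and unequal. The Fibonacci chain has $\alpha=(\sqrt5-1)/2$. The fractional part $\{\theta+i\alpha\}$ is the perpendicular-space coordinate of site $i$, which replaces the conumber in an infinite chain.

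The spectrum $\Sigma$ does not depend on $\theta$ and has no isolated points. It is also the spectrum of the one-sided limits of $H(\theta)$ at the \emph{singular} points $\theta\in\Z\alpha+\Z$. We place the Fermi level $\mu$ in a bounded gap, at distance $d$ from $\Sigma$. With $G(z)=(H-z)^{-1}$, the Fermi projector is
\begin{equation}\label{eq:P}
P=-\oint_\Gamma\frac{dz}{2\pi i}\,G(z)=\frac12-\int_{-\infty}^{\infty}\frac{dy}{2\pi}\,G(\mu+iy).
\end{equation}
Here $\Gamma$ encircles the spectrum below $\mu$, and the last integral is taken symmetrically. The charge on site $i$ is $n_i=n(\theta+i\alpha)$, where $n(\theta)=P_{00}(\theta)$. The integer labels $p,q$ are defined by the filling,
\begin{equation}\label{eq:GL}
N=\int_0^1n(\theta)\,d\theta=p+q\alpha .
\end{equation}

We use the following standard fact, which we call \emph{locality}. If two chains agree on $[-R,R]$ and $z$ stays a fixed distance from both spectra, their Green's functions near the origin differ by $O(e^{-cR})$ for some $c>0$. This follows from the resolvent identity and the Combes--Thomas bound $|G_{ij}|\le Ce^{-c|i-j|}$ \cite{CT}. By \eqref{eq:P}, the same estimate holds for the charge at the origin.

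\section{Charge density in perpendicular space}
Let $r^2=t_A^2+t_B^2$ and $\kappa=(t_B^2-t_A^2)/r^2$, so that $0<|\kappa|<1$. Our main result is that \eqref{eq:GL} holds site by site, once the frequency $\alpha$ of $A$ bonds is replaced by a local average.

\medskip\noindent\textbf{Theorem.} \emph{For every irrational $\alpha$, all positive $t_A\ne t_B$ and every bounded gap, there are exponentially decaying weights $w_\ell$ such that}
\begin{gather}
n(\theta)=p+q\sum_{\ell\in\Z}w_\ell\,\chi(\theta-\ell\alpha)\quad\text{for all }\theta,\label{eq:main}\\
\sum_\ell w_\ell=1,\qquad 0<w_\ell=w_{1-\ell}<\frac{|\kappa|}{|q|}.\label{eq:weights}
\end{gather}

A linear expansion like \eqref{eq:main} follows from locality alone. The substance of the theorem is the pair of inequalities in \eqref{eq:weights}. It gives three ways to obtain $q$.

\emph{(i) The charge sawtooth.} Define
\begin{equation}
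\Phi(\theta)=q\sum_\ell w_\ell\lfloor\theta-\ell\alpha\rfloor .
\end{equation}
By \eqref{eq:main}, the accumulated charge is
\begin{equation}
Q_i=\sum_{j=0}^{i-1}n_j=p\,i+\Phi(\theta+i\alpha)-\Phi(\theta).
\end{equation}
The steps of $\Phi$ are dense, have the sign of $q$, and are smaller than $|\kappa|$ in size. Also $\Phi(\theta+1)=\Phi(\theta)+q$. Hence $\{Q_i\}$, plotted against $\{\theta+i\alpha\}$ on a circle, lies on a sawtooth with \emph{exactly $|q|$ teeth}. Each tooth is strictly increasing if $q>0$ and strictly decreasing if $q<0$.

A finite number of sites gives the exact answer. Take sites $i_1,\dots,i_L$ with coordinates $x_1<\dots<x_L$, and put $x_{L+1}=x_1+1$, $i_{L+1}=i_1$. The increments
\begin{equation}\label{eq:y}
y_m=\Phi(x_{m+1})-\Phi(x_m)\equiv Q_{i_{m+1}}-Q_{i_m}\pmod 1
\end{equation}
have the sign of $q$ and sum to $q$. Choose $R$ with $|q|\sum_{|\ell|>R}w_\ell<1-|\kappa|$. If the $x_m$ separate the points $\{\ell\alpha\}$, $|\ell|\le R$, then $0<|y_m|<1$. The number of descents in the cyclic sequence $\{Q_{i_m}\}$ is then
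\begin{equation}\label{eq:count}
\sum_{m=1}^L\{y_m\}=\begin{cases}q,&q>0,\\ L+q,&q<0.\end{cases}
\end{equation}
For $L>2|q|$, the two cases are distinguished by whether descents are the minority.

\emph{(ii) Fourier amplitudes.} Let $\hat n_\nu$ and $\hat\chi_\nu$ be the Fourier coefficients of $n$ and $\chi$. For $\nu\neq0$ we have $|\hat\chi_\nu|=|\sin(\pi\nu\alpha)/\pi\nu|$ and $\hat n_\nu/\hat\chi_\nu=q\sum_\ell w_\ell e^{-2\pi i\nu\ell\alpha}$. Positivity of the weights gives
\begin{equation}
\left|\frac{\hat n_\nu}{\hat\chi_\nu}\right|<|q|,\qquad
\sup_{\nu\ne0}\left|\frac{\hat n_\nu}{\hat\chi_\nu}\right|=|q| .
\end{equation}
Every harmonic therefore supplies a lower bound on $|q|$. The ratio tends to $q$ as $\nu\alpha\to0$ modulo one, which for the Fibonacci chain happens along the Fibonacci numbers.

\emph{(iii) A dipole sum rule.} The proof also gives
\begin{equation}\label{eq:dipole}
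q=-2\sum_{k\ge1}k\,\big[n(k\alpha)-n(-k\alpha)\big],
\end{equation}
with exponential convergence. This is a static form of Thouless pumping \cite{Thouless}. Neither (ii) nor (iii) requires the mean filling.

\subsection{The charge moved by one flip}\label{sec:flip}
We now prove the theorem. Let $H^+=H(0)$ and $H^-=H(0^-)$. The bonds to the left and right of site $0$ are $A,B$ in $H^+$ and $B,A$ in $H^-$. All other bonds are the same in both chains and satisfy $t_{-1-k}=t_k$ for $k\ge1$. The two chains are therefore mirror images. The jump of $n(\theta)$ at $k\alpha$ is $J_k=n_k^+-n_k^-$, and
\begin{equation}
J_{-k}=-J_k,\qquad |J_k|\le Ce^{-c|k|}.
\end{equation}

For $k\ge1$, introduce the orthonormal states
\begin{equation}
\ket{e_k}=\frac{t_B\ket{k}+t_A\ket{-k}}{r},\quad
\ket{o_k}=\frac{t_A\ket{k}-t_B\ket{-k}}{r}.
\end{equation}
In this basis $H^+=H^e\oplus H^o$. The block $H^e$ acts on $\ket0,\ket{e_1},\ket{e_2},\dots$ with hoppings $r,t_1,t_2,\dots$. The block $H^o$ acts on $\ket{o_1},\ket{o_2},\dots$ with hoppings $t_1,t_2,\dots$, so it is $H^e$ with its end site removed. Rotations of this kind are known from the isospectral deformations of persymmetric Jacobi matrices \cite{GTVZ}. Both blocks have spectrum $\Sigma$: they are summands of $H^+$, and they have the same essential spectrum.

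For $k\ge1$ we have $r^2n_k^+=t_B^2n_k^e+t_A^2n_k^o$, and the two coefficients are exchanged in $n_k^-$. Thus
\begin{equation}\label{eq:J}
J_k=\kappa\,(n^e_k-n^o_k),\qquad k\ge1 .
\end{equation}
These differences need not have one sign, but their partial sums do. Setting $n_0^o=0$, we prove in Appendix~\ref{app:lemma} that
\begin{equation}\label{eq:S}
0<S_\ell:=\sum_{k=0}^{\ell-1}(n_k^e-n_k^o)<1\qquad(\ell\ge1).
\end{equation}

The limit $S_\infty$ is an integer. To see this, write $g=G^e_{00}$ and extend $G^o$ by zero on site $0$. Eliminating that site gives
\begin{equation}\label{eq:Schur}
g=\frac{-1}{z+r^2G^o_{11}},\qquad G^e_{kk}-G^o_{kk}=\frac{(G^e_{0k})^2}{g},
\end{equation}
with $G^e_{0k}=rgG^o_{1k}$ for $k\ge1$. So $g$ has no zeros or poles outside $\Sigma$. Since $\sum_k(G^e_{0k})^2=g'(z)$,
\begin{equation}\label{eq:wind}
S_\infty=-\oint_\Gamma\frac{dz}{2\pi i}\,\frac{g'}{g}\in\Z .
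\end{equation}
By \eqref{eq:S}, $S_\infty$ is $0$ or $1$.

The charge that the flip carries leftward through the bond $(\ell-1,\ell)$ is $\phi_\ell=\sum_{k<\ell}J_k=-\sum_{k\ge\ell}J_k$. It decays exponentially, satisfies $\phi_{1-\ell}=\phi_\ell$, and equals
\begin{equation}\label{eq:phi}
\phi_\ell=\kappa\,(S_\ell-S_\infty),\qquad\ell\ge1 .
\end{equation}
For either value of $S_\infty$, all the $\phi_\ell$ have the same sign and $0<|\phi_\ell|<|\kappa|$.

\subsection{From flips to the full profile}\label{sec:profile}
The points $k\alpha$ with $|k|\le R$ cut the circle into $2R+1$ half-open arcs. On each arc the chain is fixed on $[-R,R]$, so $n$ varies there by $O(e^{-cR})$. The change of $n$ between any two points is therefore the sum of the intervening jumps with $|k|\le R$, up to $O(Re^{-cR})$. Letting $R\to\infty$ shows that $n$ changes only through its jumps.

The function $\sum_\ell\phi_\ell\chi(\theta-\ell\alpha)$ also changes only through jumps, and its jump at $k\alpha$ is $\phi_{k+1}-\phi_k=J_k$. Both functions are right-continuous, so
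\begin{equation}\label{eq:tilde}
n(\theta)=\tilde p+\sum_\ell\phi_\ell\,\chi(\theta-\ell\alpha)
\end{equation}
for a constant $\tilde p$. Averaging gives $N=\tilde p+\tilde q\alpha$ with $\tilde q=\sum_\ell\phi_\ell\ne0$. Appendix~\ref{app:int} shows that $\tilde p$ and $\tilde q$ are integers. Since $\alpha$ is irrational, they equal $p$ and $q$. The theorem follows with $w_\ell=\phi_\ell/q$.

Finally, $\sum_\ell\phi_\ell=-2\sum_{k\ge1}kJ_k$ and $J_k=n^+_k-n^+_{-k}$, which proves \eqref{eq:dipole}. The model with modulated on-site energies is treated in Appendix~\ref{app:onsite}.

As an illustration, take $p=-1$, $q=2$ and $(w_{-2},\dots,w_3)=(1,2,1,1,2,1)/8$ in the Fibonacci chain. Then \eqref{eq:main} gives the plateaus $0$, $1/4$ and $1/2$ that were found in \cite{Rai} for this gap as $t_A/t_B\to0$.

\subsection{The weak modulation limit}
We next ask when the density itself shows $|q|$ oscillations. Set $t_A=1$ and $t_B=1+\epsilon$, and let $\mu$ lie in the gap with a fixed label $q$. Appendix~\ref{app:weak} proves that, as $\epsilon\to0$ and uniformly in $\theta$,
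\begin{equation}\label{eq:weak}
n(\theta)=N-\frac{\epsilon\ln(1/|\epsilon|)}{\pi^2q}\,\big[\cos(2\pi q\theta)+o(1)\big].
\end{equation}
This establishes the rule of \cite{Rai} in this limit. The argument given there uses one unpaired state of an approximant, whose contribution vanishes as the length grows. Equation~\eqref{eq:weak} applies to the infinite chain and gives the amplitude.

\subsection{Finite modulation}
For the Fibonacci chain at any fixed $t_A\ne t_B$, counting oscillations of $n$ cannot be an exact rule.

With perfect resolution the count is infinite. We prove in Appendix~\ref{app:nowhere} that, in every gap, $n(\theta)$ has jumps of both signs in every interval. It is thus nowhere monotone, in contrast with $\Phi$.

With a fixed resolution $\eta>0$ the count is bounded independently of the gap. The Fibonacci hopping model has Cantor spectrum and no eigenvalues, for every chain in its compact hull \cite{DG}. The spectral measure of site $0$ is therefore atomless, and it depends weakly continuously on the chain. Hence the charge is jointly continuous in the chain and in $\mu$, and by compactness it is uniformly continuous. So there is an $R$, independent of $\mu$, such that $n$ varies by less than $\eta$ on each of the $2R+1$ arcs of Sec.~\ref{sec:profile}. There can be at most $2R+1$ successive rises and falls of size $\eta$ or more. The count is therefore below $|q|$ in all but finitely many gaps.

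\section{Robustness}
The count \eqref{eq:count} involves only the charges of finitely many intervals. It is unchanged if each of them changes by less than $\min_m\mathrm{dist}(y_m,\Z)$, which is positive by the theorem.

For $|\kappa|<1/2$, that is $1/\sqrt3<t_A/t_B<\sqrt3$, one tolerance serves for all gaps. On a fine enough mesh $|y_m|<|\kappa|$. Reducing each measured increment to $[-1/2,1/2)$ and summing then returns $q$, provided each error is below $1/2-|\kappa|$.

It remains to show that weak perturbations change the charge of an interval by a small amount, however long the interval is.

\emph{Disorder.} Let $W$ be any real on-site and nearest-neighbor perturbation with $\|W\|\le\delta<d$. Let $\Pi$ project onto a finite interval, and put $H_s=H+sW$ for $0\le s\le1$. From \eqref{eq:P},
\[
\partial_s\Tr\Pi P=\int\frac{dy}{2\pi}\Tr(WG\Pi G).
\]
Now $G\Pi G=\Pi G^2-G[H_s,\Pi]G^2$ and $\int G^2dy=0$. The commutator involves two bonds and has trace norm at most $4(t_{\max}+\delta)$, where $t_{\max}=\max(t_A,t_B)$. Using $\|G\|^{-2}\ge(d-s\delta)^2+y^2$ and integrating over $y$ and $s$, we obtain
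\begin{equation}
|\Tr\Pi(P_{s=1}-P_{s=0})|\le\frac{4\delta\,(t_{\max}+\delta)}{\pi d\,(d-\delta)} .
\end{equation}
For small $\delta$, every single realization therefore gives the exact label.

\emph{Interactions.} Add $V\hat U$, with $\hat U=\sum_i\hat n_i\hat n_{i+1}$, on a long approximant ring that contains the chosen sites and a large neighborhood of them. At $V=0$ the ring has a gap at $\mu$, uniformly in its length (Appendix~\ref{app:int}). By locality, its interval charges are as close as we wish to those of the quasicrystal. Gapped short-range free fermions keep a unique ground state and a uniform gap for $|V|\le V_0$, with no assumption of translation invariance \cite{DRS}.

For an interval charge $\hat Q$, quasi-adiabatic continuation \cite{BMNS,NSY} then gives
\[
\partial_V\braket{\hat Q}=i\int F(t)\braket{[\hat Q(t),\hat U]}dt,
\]
where $F$ is bounded, depends only on the lower bound for the gap, and decays faster than any power. We have $[\hat Q,\hat U]=0$ and $\hat Q(t)=\hat Q+\int_0^t\hat\jmath(s)\,ds$, where $\hat\jmath$ is the current through the two end bonds. The Lieb--Robinson bound \cite{NSY} gives $\|[\hat\jmath(s),\hat U]\|\le C(1+|s|)$. Thus $\braket{\hat Q}$ changes by at most $C'|V|$, independently of the lengths of the interval and the ring. The count is again exact for small $V$.

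\section{Conclusions}
The charge density of a Sturmian chain in a gap is a positive local average of the bond sequence, multiplied by the gap label and shifted by an integer. The label and its sign follow exactly from the teeth of the charge sawtooth, from the Fourier amplitudes, or from a dipole moment. Oscillations of the density itself give the label asymptotically at weak modulation, but not in general. With disorder or interactions we have proved stability of the count, and do not claim strict monotonicity. We have not treated the entanglement oscillations of \cite{Rai}. It also remains open whether a similar positivity holds in higher dimensions.

\begin{thebibliography}{99}
\bibitem{BBG} J. Bellissard, A. Bovier, and J.-M. Ghez, Rev. Math. Phys. \textbf{4}, 1 (1992).
\bibitem{KZ} Y. E. Kraus and O. Zilberberg, Phys. Rev. Lett. \textbf{109}, 116404 (2012).
\bibitem{Baboux} F. Baboux \emph{et al.}, Phys. Rev. B \textbf{95}, 161114(R) (2017).
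\bibitem{Rai} G. Rai, H. Schl\"omer, C. Matsumura, S. Haas, and A. Jagannathan, \emph{Bulk topological signatures of a quasicrystal}, arXiv:2106.12654.
\bibitem{LMS} P. Liu, Y. Ma, and X.-Q. Sun, arXiv:2612.44798.
\bibitem{KP} J. Kellendonk and E. Prodan, arXiv:1710.07681.
\bibitem{KS} J. Kellendonk and L. Scaglione, arXiv:2512.01555.
\bibitem{Plet} M. Pletyukhov, D. M. Kennes, J. Klinovaja, D. Loss, and H. Schoeller, arXiv:1911.06886.
\bibitem{Else} D. V. Else, S.-J. Huang, A. Prem, and A. Gromov, Phys. Rev. X \textbf{11}, 041051 (2021).
\bibitem{JS} J. Jeon and S. Sakai, arXiv:2609.10948.
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{Thouless} D. J. Thouless, Phys. Rev. B \textbf{27}, 6083 (1983).
\bibitem{GTVZ} V. X. Genest, S. Tsujimoto, L. Vinet, and A. Zhedanov, arXiv:1605.00708.
\bibitem{DG} D. Damanik and A. Gorodetski, Commun. Math. Phys. \textbf{305}, 221 (2011), appendix on the off-diagonal model.
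\bibitem{DRS} W. De Roeck and M. Salmhofer, Commun. Math. Phys. \textbf{365}, 773 (2019).
\bibitem{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. \textbf{309}, 835 (2012).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. \textbf{717}, 93 (2018).
\bibitem{Karlin} S. Karlin, \emph{Total Positivity} (Stanford University Press, 1968).
\bibitem{BP} S. Beckus and F. Pogorzelski, Math. Phys. Anal. Geom. \textbf{16}, 289 (2013).
\end{thebibliography}

\appendix

\section{Charge near the end of a half-line}\label{app:lemma}
Let $H_v$ be a bounded real nearest-neighbor Hamiltonian on the sites $0,1,2,\dots$, with nonzero hoppings and potential $v$ on site $0$. Let $H^o$ be its restriction to the sites $k\ge1$. Assume that $\mu$ is outside the spectrum of $H^o$, with essential spectrum on both sides. Set $S_\ell(v)=\sum_{k<\ell}(n_k^v-n_k^o)$, with $n_0^o=0$.

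Eliminating site $0$ gives $G^v_{00}=(v-z-t_0^2G^o_{11})^{-1}$, where $t_0$ is the first hopping. So $\mu$ is an eigenvalue of $H_v$ for exactly one value $v=v_*$.

\medskip\noindent\textbf{Lemma.} \emph{For each $\ell\ge1$, $S_\ell(v)$ is strictly decreasing on $\mathbb R\setminus\{v_*\}$, with limits $1$ at $-\infty$ and $0$ at $+\infty$.}

\medskip
Equation~\eqref{eq:S} is the case $v=0$, $t_0=r$. The proof uses a count of sign changes of the kind familiar from total positivity \cite{Karlin}.

\emph{Limits.} As $v\to\pm\infty$, $G^v_{kk}\to G^o_{kk}$ for $k\ge1$. The spectral measures converge weakly and the limit has no atom at $\mu$, so $n^v_k\to n^o_k$. The spectral measure of site $0$ has mean $v$ and variance $t_0^2$. Thus $n_0^v$ tends to $1$ at $-\infty$ and to $0$ at $+\infty$.

At $v_*$ an eigenvalue crosses $\mu$ upward, by the Hellmann--Feynman formula, and $S_\ell$ jumps down. It remains to show that $S_\ell'(v)<0$ for $v\ne v_*$.

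\emph{The derivative.} Shift energies so that $\mu=0$. Let $\rho$ be the spectral measure of site $0$, and $\rho_\mp$ its parts below and above zero. Both parts have infinite support.

Choose a real orthonormal eigenbasis of the matrix $(P_{jk})_{j,k<\ell}$. Each basis vector is $\ket f=f(H_v)\ket0$ for a polynomial $f$ of degree less than $\ell$. Its eigenvalue $\lambda=\int f^2d\rho_-$ lies in $(0,1)$. The eigenvalue equation says that the nonzero signed measure
\begin{equation}
\sigma=f\,\big[(1-\lambda)\rho_--\lambda\rho_+\big]
\end{equation}
annihilates all polynomials of degree less than $\ell$. Using $\partial_vG=-G\ket0\bra0G$ in \eqref{eq:P},
\begin{align}
\bra f\partial_vP\ket f&=-2\iint\frac{f(x)f(x')}{x'-x}\,d\rho_-(x)\,d\rho_+(x')\nonumber\\
&=-2\int_0^\infty L_-(s)L_+(s)\,ds,\label{eq:LL}
\end{align}
where $L_\pm(s)=\int e^{-s|x|}f\,d\rho_\pm$. Since $S_\ell'$ is the sum of \eqref{eq:LL} over the basis, it suffices to prove $L_-(s)L_+(s)>0$ for every $s>0$.

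\emph{Sign changes.} Let $Z(x)=\int_{x'\le x}e^{sx'}d\sigma(x')$. For $0\le j<\ell$,
\[
\int x^je^{-sx}Z(x)\,dx=\int d\sigma(x')\int_0^\infty(x'+u)^je^{-su}du=0,
\]
because the inner integral is a polynomial of degree $j$ in $x'$. Hence $Z$ changes sign at least $\ell$ times. Otherwise a polynomial of degree less than $\ell$ with the same sign pattern would give a positive integral.

The density of $\sigma$ with respect to $\rho$ is $(1-\lambda)f$ for $x<0$ and $-\lambda f$ for $x>0$. It changes sign at points $c_1<\dots<c_m$, each of which is a zero of $f$ or the origin. Thus $m\le\ell$, and $\sigma$ has no atom at these points. The function $Z$ starts from zero and is monotone on each of the $m+1$ intervals they define. Its sign changes are therefore those of the sequence
\[
Z(c_1),\ \dots,\ Z(c_m),\ Z(\infty).
\]

There are at least $\ell$ of them, so $m=\ell$ and this sequence alternates strictly. It follows that the origin is one of the $c_j$ and that $f(0)\neq0$. The first term has the sign of the density to the left of $c_1$. By alternation, each $Z(c_j)$ has the sign of the density just to the left of $c_j$.

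In particular, $Z(0)=(1-\lambda)L_-(s)$ has the sign of $f(0)$. The same argument after the reflection $x\to-x$ shows that $L_+(s)$ has the sign of $f(0)$. This proves the lemma.

\section{Integrality}\label{app:int}
Let $\tilde\Phi(\theta)=\sum_\ell\phi_\ell\lfloor\theta-\ell\alpha\rfloor$. Equation~\eqref{eq:tilde} reads $n(\theta)=\tilde p+\tilde\Phi(\theta+\alpha)-\tilde\Phi(\theta)$, and $\tilde\Phi(\theta+1)=\tilde\Phi(\theta)+\tilde q$.

Take consecutive convergents $a/b$ and $a'/b'$ of $\alpha$, so that $|\alpha-a/b|<1/(bb')$. Put $x_j=(ja+\frac12)/b$ and $R=\lfloor b'/2\rfloor$. Every $x_j$ is at least $1/(2b)$ from the integers, so
\begin{equation}\label{eq:floors}
\lfloor x_j+i\alpha\rfloor=\lfloor x_{j+i}\rfloor\qquad(|i|\le R).
\end{equation}
Let $H_b$ be the $b$-periodic chain whose bond $(j,j+1)$ is $A$ when $\lfloor x_{j+1}\rfloor-\lfloor x_j\rfloor=1$. Seen from site $j$, it agrees with $H(x_j)$ out to distance $R$.

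Choose cutoffs with $\sum_mh_m^2=1$, bounded overlap, supports of length less than $R$, and slopes $O(1/R)$. For any $\psi\in\ell^2$, local agreement gives $\|(H_b-\mu)h_m\psi\|\ge d\|h_m\psi\|$. Summing the squares and commuting $h_m$ through $H_b$ yields
\[
\|(H_b-\mu)\psi\|\ge(d-C/R)\|\psi\| .
\]
For large $b$, $\mu$ thus lies in a uniform gap of $H_b$, and of its periodic rings. The charge per period is the number of filled bands, an integer. By locality, $\sum_{j=0}^{b-1}n(x_j)$ is within $O(be^{-cR})$ of that integer.

By \eqref{eq:floors}, the terms with $|\ell|<R$ cancel in $\tilde\Phi(x_j+\alpha)-\tilde\Phi(x_{j+1})$. In the other terms the floors differ by at most one, so this difference is $O(e^{-cR})$. The sum over $j$ therefore telescopes. Since $x_b=x_0+a$,
\[
\mathrm{dist}(b\tilde p+a\tilde q,\Z)=O(be^{-cR}).
\]
The corresponding estimate holds for $a'/b'$. As $ab'-a'b=\pm1$, solving the two relations puts $\tilde p$ and $\tilde q$ within $O(b'^2e^{-cR})$ of integers. Letting $b\to\infty$ proves that they are integers.

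\section{The on-site model}\label{app:onsite}
Let all hoppings equal $1$, and let site $i$ have potential $v_A$ if $\chi(\theta+i\alpha)=1$ and $v_B\neq v_A$ otherwise. A flip exchanges the potentials on the sites $-1$ and $0$. Pair each site $k\ge0$ with $-1-k$, and apply to every pair the rotation that diagonalizes the central $2\times2$ block. This gives $H^+=H_{v_1}\oplus H_{v_2}$, where $v_1<v_2$ are the eigenvalues of that block. For $k\ge0$,
\[
J_k=-J_{-1-k}=\kappa\,(n_k^{v_2}-n_k^{v_1}),
\]
where now $\kappa=(v_B-v_A)/\sqrt{(v_B-v_A)^2+4}$.

Move $\mu$ within the gap, if necessary, so that it is not an eigenvalue of $H^o$. By the lemma, $D_\ell=S_\ell(v_1)-S_\ell(v_2)$ lies in $(0,1)$ for $\ell\ge1$. Equation~\eqref{eq:wind} applies to each block, so $D_\infty\in\{0,1\}$. With $D_0=0$,
\[
\phi_\ell=\phi_{-\ell}=\kappa\,(D_\infty-D_\ell),\qquad\ell\ge0 .
\]
Section~\ref{sec:profile} and Appendix~\ref{app:int} apply with sites in place of bonds. Thus \eqref{eq:main} holds with weights that sum to one, with $0<w_\ell=w_{-\ell}<|\kappa/q|$ for $\ell\ne0$ and $w_0\in\{0,|\kappa/q|\}$. The sawtooth count (i) and the Fourier relations (ii) follow as before.

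\section{Asymptotics at weak modulation}\label{app:weak}
Constants in this appendix may depend on $q$ and $\alpha$. Let $H_0$ be the uniform chain, $W=H-H_0$, and $k_F=\pi N$. Since $\|W\|\le2|\epsilon|$, comparing integrated densities of states gives $|\mu+2\cos k_F|\le2|\epsilon|$. The uniform chain at the same $\mu$ has density $N+O(\epsilon)$, so
\begin{equation}\label{eq:nint}
n-N=-\frac1\pi\int_0^\infty\mathrm{Re}\,(G-G^0)_{00}(\mu+iy)\,dy+O(\epsilon).
\end{equation}
The range $y\ge1$ contributes $O(\epsilon)$.

For $0<y\le1$, write $\mu+iy=-2\cos k$ with $\mathrm{Im}\,k>0$. Then $G^0_{jj'}=ie^{ik|j-j'|}/(2\sin k)$, which is bounded by $Ce^{-cy|j-j'|}$. So $G^0$ has norm at most $C/y$ on $\ell^\infty$. Put $Y=K|\epsilon|$ with $K$ a large constant. For $Y\le y\le1$ the Born series converges on $\ell^\infty$ and gives
\begin{equation}\label{eq:Born}
(G-G^0)_{00}=-\frac{\epsilon}{2\sin^2k}\sum_jB_je^{ik|2j+1|}+O\Big(\frac{\epsilon^2}{y^2}\Big),
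\end{equation}
where $B_j=1-\chi(\theta+j\alpha)$. The remainder integrates to $O(\epsilon)$. The first term is $O(\epsilon/y)$, so $G_{00}(\mu+iY)=O(1)$.

For $y<Y$, use the elementary inequality
\[
\Big|\arctan\frac Yx-\frac{xY}{x^2+Y^2}\Big|\le\frac{\pi Y^2}{x^2+Y^2}.
\]
Integrating it against the spectral measure of $H-\mu$ at site $0$ gives
\[
\Big|\int_0^Y\mathrm{Re}\,G_{00}\,dy\Big|\le(1+\pi)Y|G_{00}(\mu+iY)|=O(\epsilon).
\]
The same bound holds for $G^0$.

Let $\Lambda=\ln(1/|\epsilon|)$. The parts of $[Y,1]$ outside $|\epsilon|\Lambda\le y\le1/\Lambda$ contribute $O(\epsilon\ln\Lambda)$. Within that range, $e^{2ik}=e^{2\pi iq\alpha}e^{-\beta}$ with $\beta=[1+o(1)]\,y/\sin k_F$.

By equidistribution, the averages of $B_je^{2\pi iq\alpha j}$ over $0\le j<M$ converge as $M\to\infty$, uniformly in $\theta$, to
\[
e^{-2\pi iq\theta}\int_0^{1-\alpha}e^{2\pi iqx}dx=-e^{-2\pi iq\theta}e^{-ik_F}\frac{\sin k_F}{\pi q}.
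\]
By summation by parts, the Abel means $\beta\sum_{j\ge0}B_je^{2\pi iq\alpha j}e^{-\beta j}$ have the same uniform limit. The terms $j<0$ of \eqref{eq:Born} give the same leading contribution with $\theta\to-\theta$. Hence
\[
\sum_jB_je^{ik|2j+1|}=-\frac{2\sin^2k_F}{\pi qy}\big[\cos(2\pi q\theta)+o(1)\big].
\]
Inserting this in \eqref{eq:Born} and \eqref{eq:nint}, with $\int dy/y=\Lambda-2\ln\Lambda$, proves \eqref{eq:weak}.

\section{The density is nowhere monotone}\label{app:nowhere}
Write $\psi_k=G^o_{1k}$, which is the solution that decays to the right. The decomposition of Sec.~\ref{sec:flip} and \eqref{eq:Schur} give, for $k\ge1$ and any $E$ in the gap,
\begin{gather}
G^+_{kk}-G^-_{kk}=\kappa r^2g\,\psi_k^2,\label{eq:dG}\\
J_k=-\frac{\kappa r^2}{2\pi}\int(g\,\psi_k^2)(E+iy)\,dy .\label{eq:Jint}
\end{gather}
By the Thouless formula, the Lyapunov exponent is $\gamma(E)=\int\ln|E-x|\,dN(x)+\text{const}$, where $dN$ is the density of states. It vanishes on $\Sigma$ \cite{BP}. It is continuous on the closed gap and has $\gamma''<0$ inside, so $\gamma'(E_*)=0$ at an interior point $E_*$.

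Let $U$ be an open interval of perpendicular space. We first show that $G_{00}(\theta;E_*)\ne0$ for some nonsingular $\theta\in U$. Suppose not. By locality, both one-sided limits then vanish at the singular points of $U$. By \eqref{eq:dG} and its mirror image, $\psi_k(E_*)=0$ whenever $k\ge2$ and $k\alpha$ or $-k\alpha$ lies in $U$. Thus $G_{0,-1}$ vanishes at the points $k\alpha\in U$, and $G_{0,1}$ at the points $-k\alpha\in U$. Both sets are dense in $U$. At a nonsingular point we would then have $G_{0,-1}=G_{00}=G_{0,1}=0$, which contradicts $[G(H-E_*)]_{00}=1$.

Fix such a $\theta$, and let $k\to\infty$ along a sequence with $\{k\alpha\}\to\theta$. By locality, $G^o_{kk}(z)\to G_{00}(\theta;z)$ locally uniformly outside $\Sigma$. We have $G^o_{kk}=u_k\psi_k$, where $u$ is the solution with $u_0=0$ and $u_1=1$. The polynomial $u_k(z)$ has $k-1$ zeros $z_j$, the eigenvalues of the chain on $[1,k-1]$. Their distribution converges to $dN$. For large $k$ they avoid a fixed neighborhood of $E_*$, since $G^o_{kk}$ does not vanish there.

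It follows that $k^{-1}\sum_j(E-z_j)^{-1}\to\gamma'(E)$ near $E_*$, so this sum vanishes at points $E_k\to E_*$. The ratio
\[
\frac{u_k(E_k)^2}{u_k(E_k+iy)^2}=\prod_j\Big(1+\frac{iy}{E_k-z_j}\Big)^{-2}
\]
has modulus at most $(1+cy^2)^{-(k-1)}$. At $y=s/\sqrt k$ it converges to $e^{-|\gamma''(E_*)|s^2}$. The remaining factor $g\,(G^o_{kk})^2$ in \eqref{eq:Jint} is uniformly bounded on the lines $E_k+i\mathbb R$. Dominated convergence gives
\[
\sqrt k\,u_k(E_k)^2J_k\to-\frac{\kappa r^2g(E_*)\,G_{00}(\theta;E_*)^2}{2\sqrt{\pi|\gamma''(E_*)|}}\neq0 .
\]
So $U$ contains jumps with the sign of $-\kappa g(E_*)$. Applying this to the interval $-U$ and using $J_{-k}=-J_k$ gives jumps of the opposite sign in $U$.

\end{document}
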